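\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Smooth tori meeting analytic disks discretely]
{A short construction of smooth tori meeting every analytic disk in a
discrete set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coman, Levenberg and Poletsky: for
$n\geq2$ there is a smooth torus of real codimension $2$ in $\C^n$ which meets
every analytic disk in a discrete set and contains a nonpluripolar
$n$-dimensional torus. The example is cut out of the unit sphere by a smooth
function that is generic in the sense of Baire. No quasianalytic functions are
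needed.
\end{abstract}
\maketitle

\section{Introduction}

By the identity theorem, a closed complex hypersurface of $\C^n$ meets an
analytic disk in a discrete set unless it contains the disk. Must a smooth
submanifold of real codimension $2$ with this property be complex? D. Coman,
N. Levenberg and E. A. Poletsky showed that it need not be. The purpose of this
note is to give a simpler proof of their result \cite[Theorem 1.1]{CLP}:

\begin{Theorem}\label{T:main}
For every $n\geq2$ there is a compact $C^\infty$ submanifold $R$ of $\C^n$,
diffeomorphic to the torus $\T^{2n-2}$, whose intersection with each analytic
disk is discrete. In addition, some $C^\infty$ submanifold $M\subset R$
diffeomorphic to $\T^n$ is not pluripolar.
\end{Theorem}

Here an {\it analytic disk} is a nonconstant holomorphic map $\phi$ of the open
unit disk $U$ into $\C^n$, and discreteness of the intersection means that
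$\phi^{-1}(R)$ has no accumulation point in $U$. A set is {\it pluripolar} if
it lies in $\{v=-\infty\}$ for some plurisubharmonic function
$v\not\equiv-\infty$.

The second assertion shows that pluripolarity cannot be tested on curves. For
complex lines this was known from examples of C. O. Kiselman \cite{Ki} and
A. Sadullaev \cite{Sa}. E. Bedford \cite{B} asked whether a set is pluripolar
when its trace on every germ of an irreducible complex curve is polar, and the
torus $M$ is a counterexample. We refer to \cite{CLP} for more on this history.

The only earlier proof of Theorem \ref{T:main} that we know is the one in
\cite{CLP}. It builds $R$ from functions lying in a decreasing scale of
quasianalytic classes. This requires the Denjoy--Carleman theorem, the
invariance of these classes under analytic substitutions, and an extension of
a construction of Mandelbrojt. Two inductions follow: one eliminates the
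coordinates of a real analytic curve, and the other inverts a parametrization
of the torus, angle by angle, in fractional power series.

We keep two ideas of \cite{CLP}. The torus is placed in a sphere, so that
Puiseux's theorem reduces analytic disks to real analytic arcs, and $M$ is
shown to be nonpluripolar by examining one tangent space. The tools and
inductions listed above are all replaced by Lemma \ref{L:flat}, which says that
a generic smooth function does not vanish to infinite order along any analytic
arc. This is enough because a smooth function of one variable vanishes to
infinite order wherever its zeros accumulate. Since we define $R$ by an
equation in the ambient space, there is no parametrization to invert. The
examples in \cite{CLP} have the further merits of being explicit and
quasianalytic; we claim neither for ours.

The proof of the lemma is modeled on the category argument showing that a
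generic smooth function of one variable is nowhere analytic. That argument goes
back to D. Morgenstern \cite{Mo} and to H. Salzmann and K. Zeller \cite{SZ},
and adding a small, rapidly oscillating cosine is a standard device in it. We
treat all arcs at once by grouping them into normal families and evaluating the
cosine at a nonreal point. Related tameness properties of generic smooth
functions, which we do not use, were obtained by A. Grigoriev \cite{G} and
O. Le Gal \cite{L}.

\section{Basic definitions and facts}

We quote two classical results, both of which are also used in \cite{CLP}. The
first is Puiseux's theorem combined with Weierstrass preparation (see
\cite[Ch.~6 and 7]{F}).

\begin{Theorem}\label{T:puiseux}
Let $\Phi(x,y)$ be a nonzero convergent power series. There are an integer
$k\geq1$ and finitely many functions $\alpha_1,\dots,\alpha_l$, holomorphic
near $0\in\C$ and vanishing at $0$, such that every solution of
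$\Phi(t^k,y)=0$ close to the origin with $t\neq0$ satisfies $y=\alpha_j(t)$
for some $j$.
\end{Theorem}

The second is due to S. I. Pinchuk \cite{P} and A. Sadullaev \cite{Sa}.

\begin{Theorem}\label{T:generating}
Let $M$ be a real $C^\infty$ submanifold of $\C^n$. If $T_pM$ spans $\C^n$ over
$\C$ for some $p\in M$, then $M$ is not pluripolar.
\end{Theorem}

An {\it analytic arc} in $\R^m$ is a nonconstant real analytic map of an open
interval about $0$ into $\R^m$; its derivative is allowed to vanish. A smooth
function on such an interval is {\it flat} if it vanishes at $0$ together with
all its derivatives. By Taylor's formula, a smooth function that vanishes at
points $t_s\neq0$ with $t_s\to0$ is flat.

We write $C^\infty(\R^m)$ for the Fr\'echet space of real valued smooth
functions, with the topology of locally uniform convergence of all derivatives.
The polynomials are dense in it.

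\begin{Lemma}\label{L:flat}
There is a dense set of functions $\rho\in C^\infty(\R^m)$ with the following
property: $\rho\circ\gamma$ is not flat for any analytic arc $\gamma$ in
$\R^m$.
\end{Lemma}

\begin{proof}
Let $D=\{t\in\C:|t|<2\}$. For integers $1\leq j\leq m$ and $N\geq1$, let
$K_{j,N}$ consist of the holomorphic maps
$\gamma=(\gamma_1,\dots,\gamma_m):D\to\C^m$ which are real on $(-2,2)$ and
satisfy
$$\sup_{D}|\gamma|\leq N,\qquad \max_{|t|\leq1}|\im\gamma_j(t)|\geq\frac1N.$$
By Montel's theorem, $K_{j,N}$ is compact for locally uniform convergence. If
$\gamma$ is an analytic arc and $r>0$ is small, then $t\mapsto\gamma(rt)$
extends to a bounded holomorphic map on $D$. One of its components is
nonconstant, hence not real valued on the unit disk, so this map lies in some
$K_{j,N}$. Rescaling does not affect flatness. Thus, by Baire's theorem, it
suffices to prove that each set
$$A_{j,N}=\{\rho\in C^\infty(\R^m):\ \rho\circ\gamma\text{ is flat for some }
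\gamma\in K_{j,N}\}$$
is closed and has empty interior.

By the chain rule and Cauchy's estimates, every derivative of $\rho\circ\gamma$
at $0$ depends continuously on the pair $(\rho,\gamma)$. Since $K_{j,N}$ is
compact, $A_{j,N}$ is closed.

Now let $P$ be a real polynomial and put
$$\rho_\lambda(x)=P(x)+e^{-\sqrt\lambda}\cos\lambda x_j,\qquad\lambda>0.$$
As $\lambda\to\infty$ we have $\lambda^qe^{-\sqrt\lambda}\to0$ for every $q$,
so $\rho_\lambda\to P$ in $C^\infty(\R^m)$. Suppose that
$\rho_\lambda\circ\gamma$ is flat for some $\gamma\in K_{j,N}$. The function
$\rho_\lambda$ is entire, so $\rho_\lambda\circ\gamma$ is holomorphic on $D$
and therefore vanishes on all of $D$. We evaluate it at a point $t$ where
$|\im\gamma_j(t)|\geq1/N$. Since $|\cos w|\geq\sinh|\im w|$ for $w\in\C$, this
gives
$$e^{-\sqrt\lambda}\sinh\frac{\lambda}{N}\leq|P(\gamma(t))|
\leq\max_{z\in\C^m,\,|z|\leq N}|P(z)|.$$
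The left side tends to infinity with $\lambda$, and the right side is a
constant. Hence $\rho_\lambda\notin A_{j,N}$ for large $\lambda$, and $P$ is
not an interior point of $A_{j,N}$. As the polynomials are dense, the interior
is empty.
\end{proof}

\section{Examples}

We identify $\C^n$ with $\R^{2n}$ and denote its unit sphere by $S$.

\begin{Proposition}\label{P:disk}
If $\rho\in C^\infty(\R^{2n})$ has the property in Lemma \ref{L:flat}, then
$Z=S\cap\{\rho=0\}$ meets every analytic disk in a discrete set.
\end{Proposition}

\begin{proof}
Assume that $\phi$ is an analytic disk and that $\phi^{-1}(Z)$ accumulates at a
point of $U$. After an automorphism of $U$, we may suppose that
$\phi^{-1}(Z)$ contains a sequence $\zeta_s=x_s+iy_s\to0$ with $x_s>0$. The
real analytic function
$$\Phi(x,y)=|\phi(x+iy)|^2-1$$
vanishes at the points $(x_s,y_s)$. It does not vanish identically near the
origin, because $\Delta\Phi=4|\phi'|^2$. We apply Theorem \ref{T:puiseux} and
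set $t_s=x_s^{1/k}$. Along a subsequence, $y_s=\alpha(t_s)$ for a single
function $\alpha$ among the $\alpha_j$. For small real $t$ let
$$\gamma(t)=\phi\bigl(t^k+i\re\alpha(t)\bigr).$$
Then $\gamma$ is real analytic and $\gamma(t_s)=\phi(\zeta_s)$. It is
nonconstant, since $\phi(\zeta_s)\neq\phi(0)$ for large $s$. But
$\rho\circ\gamma$ vanishes at the points $t_s\to0$, so it is flat. This
contradicts the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For every $d\geq1$, the product $\T^d\times\R$ embeds in $\R^{d+1}$. Indeed,
polar coordinates embed $\T^1\times\R$ in $\R^2$, and by induction
$$\T^d\times\R=\T^{d-1}\times(\T^1\times\R)\hookrightarrow
(\T^{d-1}\times\R)\times\R\hookrightarrow\R^d\times\R.$$
Taking $d=2n-2$ and using stereographic projection, we obtain a smooth
embedding $E:\T^{2n-2}\times\R\to S$.

Choose $\rho_0\in C^\infty(\R^{2n})$ with $\rho_0(E(\theta,u))=u$ for
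$|u|\leq1$. Lemma \ref{L:flat} provides a function $\rho$ so close to $\rho_0$
that $g=\rho\circ E$ satisfies, for all $\theta\in\T^{2n-2}$,
$$g(\theta,-1)<0<g(\theta,1),\qquad
\frac{\partial g}{\partial u}(\theta,u)>0\quad\text{for }|u|\leq1.$$
Thus $g(\theta,\cdot)$ has exactly one zero $h(\theta)$ in $(-1,1)$, and $h$ is
smooth by the implicit function theorem. The map
$F(\theta)=E(\theta,h(\theta))$ embeds $\T^{2n-2}$ in $\C^n$. Its image $R$
lies in $S\cap\{\rho=0\}$, so by Proposition \ref{P:disk} it meets every
analytic disk in a discrete set.

To find $M$, we first note that $T_pR$ spans $\C^n$ over $\C$ at some point
$p=F(\theta^0)$. Otherwise every tangent space of $R$, having real dimension
$2n-2$, would be a complex hyperplane. In suitable complex linear coordinates,
a piece of $R$ would then be the graph $z_n=f(z_1,\dots,z_{n-1})$ of a smooth
function whose differential is everywhere complex linear. So $f$ would be
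holomorphic and $R$ would contain an analytic disk, which we have just
excluded.

Consequently, $n$ of the vectors
$\frac{\partial F}{\partial\theta_j}(\theta^0)$ form a complex basis of $\C^n$.
Letting the corresponding $n$ angles vary, and keeping the others as in
$\theta^0$, we get an $n$-dimensional torus in $\T^{2n-2}$. Let $M\subset R$ be
its image under $F$. Then $T_pM$ contains this basis, and $M$ is not pluripolar
by Theorem \ref{T:generating}.
\end{proof}

\noindent{\bf Remark.} The sphere can be replaced by any closed real analytic
hypersurface of $\C^n$ that contains no analytic disk. In Proposition
\ref{P:disk} one takes for $\Phi$ the composition of a local real analytic
defining function with $\phi$, and in the last proof one uses a coordinate
chart instead of stereographic projection. This recovers the concluding remark
of \cite{CLP}.

\end{document}
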